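\documentclass[10pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Proj}{\bm{\Pi}}
\newcommand{\g}{\bm{g}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\B}{\bm{B}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
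\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Circ}{Circ}

\title[Sharp Concentration of Conic Intrinsic Volumes]{From Noise Profiles of Cones\\
to Sharp Concentration of Intrinsic Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intrinsic volumes of a closed convex cone form a probability distribution.
McCoy and Tropp proved a concentration inequality for this distribution in terms of
its mean, the statistical dimension. This paper sharpens their inequality.
The main tool is a pair of explicit upper and lower bounds for the exponential moments,
obtained by stochastic control. They lead to a dimension-free Bennett inequality with
the true variance, and the same method gives a binomial bound that is asymptotically
attained throughout its range of parameters. A separate argument identifies the exact
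worst case: among cones with a given ambient dimension and statistical dimension, the
circular cone maximizes the expectation of every convex function.
A counterexample shows that the true variance cannot simply be substituted into
the bound of McCoy and Tropp.
\end{abstract}

\maketitle

\section{Introduction}

The tube formulas of Steiner and Weyl show that finitely many invariants determine the
size of every neighborhood of a convex set. For a closed convex cone $C$ in $\R^d$, it is
convenient to measure size with a standard Gaussian vector $\g$, and the formula reads
\[
\Prob\big\{\dist^2(\g,C)\le\lambda\big\}
=\sum_{k=0}^d\Prob\big\{\chi^2_{d-k}\le\lambda\big\}\cdot v_k(C)
\quad\text{for $\lambda\ge0$.}
\]
The coefficients $v_k(C)$ are the \emph{conic intrinsic volumes}. When $C$ is polyhedral,
$v_k(C)$ is the chance that the point of $C$ nearest to $\g$ falls in the relative interior
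of a face of dimension $k$. For every cone, these numbers are the probability mass function
of a random variable $V_C$ on $\{0,\dots,d\}$. We write
\[
\delta(C):=\E V_C,\qquad \sigma^2(C):=\Var[V_C],\qquad
\Lambda_C(\eta):=\log\E\e^{\eta(V_C-\delta(C))}.
\]
The mean $\delta(C)$ is called the \emph{statistical dimension}.

Amelunxen, Lotz, McCoy, and Tropp~\cite{ALMT14} discovered that $V_C$ concentrates near its
mean, and they used this fact to locate phase transitions in random convex programs.
McCoy and Tropp~\cite[Thm.~4.8]{MT14} then established the bound
\begin{equation}\label{eq:MT}
\Lambda_C(\eta)\le\min\left\{\frac{\e^{2\eta}-1-2\eta}{2}\,\delta(C),\
\frac{\e^{-2\eta}-1+2\eta}{2}\,\delta(C^\circ)\right\}
\quad\text{for $\eta\in\R$,}
\end{equation}
where $C^\circ$ is the polar cone. This estimate treats $V_C$ as though its variance were
$2(\delta(C)\wedge\delta(C^\circ))$, which leaves two questions.
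First, what is the exact worst case for a given statistical dimension?
Amelunxen expected an improvement when $\delta(C)\approx d/2$; see~\cite[Sec.~6.4]{MT14}.
Second, does the true variance control the tails? The loss in~\eqref{eq:MT} can be
arbitrarily large: the cone $\R^n\times\R_+\times\{\bm 0_n\}$ has variance $1/4$, while
$\delta(C)=\delta(C^\circ)=n+1/2$.

Several later papers bear on these questions. Goldstein, Nourdin, and
Peccati~\cite[Thm.~4.1]{GNP17} proved that $\sigma^2(C)\le2a(C)$, where
\[
a(C):=\norm{\E\Proj_C(\g)}^2
\]
and $\Proj_C$ is the metric projector. Fern\'andez-Unzueta, Melbourne, and
Palafox-Castillo~\cite{FMP25} obtained a subgaussian bound with variance proxy
$\sigma^2(C)+2\max\{\delta(C),\delta(C^\circ)\}$. Fu and Wang~\cite{FW26} proved that the
intrinsic volumes are log-concave. Most recently, Kabluchko~\cite{Kab26} showed that
$\sigma^2(C)\ge\frac43a(C)$, and he proved central and local limit theorems under the sole
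assumption that the variance diverges. His argument goes through Laplace-transform estimates,
so the principle that the variance alone governs $\Lambda_C$ near the origin belongs to him.
Our concern is with explicit bounds that hold on the whole real line, and with their sharpness.

We answer the first question exactly. If $K$ is the circular cone in $\R^d$ with
$\delta(K)=\delta(C)$, then Theorem~\ref{thm:convex-order} states that
\begin{equation}\label{eq:intro-cx}
\E\varphi(V_C)\le\E\varphi(V_K)\quad\text{for every convex function $\varphi$.}
\end{equation}
In particular, $\Lambda_C\le\Lambda_K$. The proof combines the theorem of Fu and Wang with
the isoperimetric inequality.

The second question requires a new method. Theorem~\ref{thm:master} traps $\Lambda_C$
between two explicit integrals of a single function attached to the cone. It implies that
\begin{equation}\label{eq:intro-var}
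\frac{\eta^2\e^{-|\eta|}}{2}\,\sigma^2(C)\le\Lambda_C(\eta)
\le\frac{\e^{3|\eta|}-1-3|\eta|}{9}\,\sigma^2(C)
\end{equation}
and also that
\begin{equation}\label{eq:intro-a}
\Lambda_C(\eta)\le\frac{\e^{2|\eta|}-1-2|\eta|}{2}\,a(C)
\end{equation}
for every cone and every $\eta\in\R$. The bound~\eqref{eq:intro-var} is exact to second order
for each individual cone, and it gives
\[
\Prob\big\{|V_C-\delta(C)|\ge\lambda\big\}\le2\exp\left(\frac{-\lambda^2/2}{\sigma^2(C)+\lambda}\right)
\quad\text{for $\lambda>0$.}
\]
Theorem~\ref{thm:binomial} refines~\eqref{eq:intro-a} to a binomial bound. That result contains
both halves of~\eqref{eq:MT}, and it is asymptotically attained for all admissible
proportions of $d$, $\delta(C)$, and $a(C)$.

One might hope to have the variance from~\eqref{eq:intro-var} and the exponent
from~\eqref{eq:intro-a} at the same time, that is, to replace $2a(C)$ with $\sigma^2(C)$
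in~\eqref{eq:intro-a}. We show that this statement is false. It becomes true with a larger
constant, and Theorem~\ref{thm:hidden} identifies the best constant as the supremum of
$a(C)/(2\sigma^2(C))$. We locate this number in $[1/\pi,\,3/8]$, but we do not determine it.

\subsection{Roadmap}

Section~\ref{sec:profile} introduces the noise profile of a cone.
Section~\ref{sec:master} states the two master bounds for exponential moments, and
Section~\ref{sec:conc} turns them into concentration inequalities.
Section~\ref{sec:extremal} proves~\eqref{eq:intro-cx}.
The examples in Section~\ref{sec:examples} establish the claims about sharpness.
We collect tools from stochastic control in Section~\ref{sec:control}, and we use them to
prove the master bounds in Section~\ref{sec:proof}.

\subsection{Notation and basic concepts}

The symbol $\cC_d$ denotes the set of closed convex cones in $\R^d$. The polar of $C\in\cC_d$ is
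$C^\circ:=\{\bm w:\ip{\bm w}{\x}\le0\text{ for all }\x\in C\}$, and $\Proj_C(\x)$ is the point of
$C$ nearest to $\x$. By Moreau's theorem,
\begin{equation}\label{eq:moreau}
\x=\Proj_C(\x)+\Proj_{C^\circ}(\x)
\end{equation}
is the unique way to write $\x$ as a sum of orthogonal vectors from $C$ and $C^\circ$. Consequently,
\begin{equation}\label{eq:duality}
\norm{\Proj_C(\x)}=\dist(\x,C^\circ)
\qquad\text{and}\qquad
\ip{\x}{\y}\le\ip{\Proj_C(\x)}{\y}\quad\text{for $\y\in C$.}
\end{equation}
The projector is nonnegatively homogeneous and $1$-Lipschitz.

Polarity reverses the intrinsic volumes, so $V_{C^\circ}\sim d-V_C$. It follows that
$\delta(C)+\delta(C^\circ)=d$ and $\Lambda_{C^\circ}(\eta)=\Lambda_C(-\eta)$. The variable attached
to a product cone is the sum of independent copies of the variables attached to the
factors~\cite[Cor.~5.1]{MT14}. We rely on three consequences of the master Steiner formula.

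\begin{fact}[{McCoy and Tropp~\cite[Props.~4.3, 4.4, 4.6]{MT14}}]\label{fact:MT}
For $C\in\cC_d$ and $\eta\in\R$,
\begin{gather*}
\delta(C)=\E\norm{\Proj_C(\g)}^2,\qquad
\sigma^2(C)=\Var\big[\norm{\Proj_C(\g)}^2\big]-2\delta(C),\\
\E\e^{\eta V_C}=\E\exp\Big(\tfrac12\big(1-\e^{-2\eta}\big)\norm{\Proj_C(\g)}^2\Big).
\end{gather*}
\end{fact}

\section{The noise profile of a convex cone}\label{sec:profile}

The projections of a vector onto a cone and onto its polar are orthogonal. If noise is added to
the vector between the two projections, they can form an obtuse angle. We record the average size
of this effect.

\begin{definition}[Noise profile]
For $t\in[0,1]$, let $\g_t:=t\g+\sqrt{1-t^2}\,\g'$, where $\g'$ is an independent copy of $\g$.
The \emph{noise profile} of $C\in\cC_d$ is the function
\[
R_C(t):=-\E\ip{\Proj_C(\g)}{\Proj_{C^\circ}(\g_t)}.
\]
We call the number $a(C)=\norm{\E\Proj_C(\g)}^2$ the \emph{asymmetry} of the cone.
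\end{definition}

The profile of a subspace vanishes, and the profile of a product is the sum of the profiles of the
factors. The next result lists the properties that we need. Its proof uses the Hermite expansion of
the projector; Gaussian expansions of this kind were applied to cones in~\cite{GNP17,Kab26}.

\begin{proposition}[Properties of the noise profile]\label{prop:profile}
Let $C\in\cC_d$.
\begin{enumerate}
\item\label{it:basic} We have $R_C=R_{C^\circ}\ge0$, with $R_C(0)=a(C)$ and $R_C(1)=0$.
\item\label{it:overlap} For $t\in[0,1]$, we have $\E\ip{\Proj_C(\g)}{\Proj_C(\g_t)}=t\,\delta(C)+R_C(t)$.
\item\label{it:shape} On $[0,1)$, the function $R_C(t)/(1-t)$ is nonincreasing and the function
$R_C(t)/(1-t)^2$ is nondecreasing. In particular,
\begin{equation}\label{eq:shape}
a(C)\,(1-t)^2\le R_C(t)\le a(C)\,(1-t).
\end{equation}
\item\label{it:range} The asymmetry satisfies $a(C)\le\delta(C)\,\delta(C^\circ)/d$.
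\end{enumerate}
\end{proposition}

\begin{proof}
Abbreviate $\delta=\delta(C)$ and $\delta^\circ=\delta(C^\circ)$.
The pair $(\g,\g_t)$ is exchangeable, so $R_C=R_{C^\circ}$. The definition of the polar gives
$R_C\ge0$. The decomposition~\eqref{eq:moreau} gives $R_C(1)=0$ and
$\E\Proj_{C^\circ}(\g)=-\E\Proj_C(\g)$, whence $R_C(0)=a(C)$.
For~\eqref{it:overlap}, write $\Proj_C(\g_t)=\g_t-\Proj_{C^\circ}(\g_t)$, and observe that
$\E\ip{\Proj_C(\g)}{\g_t}=t\E\ip{\Proj_C(\g)}{\g}=t\delta$.

Let $\alpha_k\ge0$ be the squared $L_2$ norm of the component of degree $k$ in the Hermite expansion
of $\Proj_C$. Then $\sum_k\alpha_k=\delta$, and the expectation in~\eqref{it:overlap} equals
$\sum_k\alpha_kt^k$. Therefore,
\[
\frac{R_C(t)}{1-t}=\delta-\sum_{k\ge1}\alpha_k\sum_{j=0}^{k-1}t^j .
\]
This function is nonincreasing. It is also nonnegative, so the limit $t\uparrow1$ shows that
$\beta:=\delta-\sum_kk\alpha_k\ge0$. We may now write
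\[
\frac{R_C(t)}{(1-t)^2}=\frac{\beta}{1-t}+\sum_{k\ge2}\alpha_k\sum_{j=1}^{k-1}\frac{1-t^j}{1-t},
\]
and each term on the right is nondecreasing.

Finally, $d\cdot\E\Proj_C(\g)=\E[\delta^\circ\Proj_C(\g)-\delta\,\Proj_{C^\circ}(\g)]$. Jensen's
inequality and orthogonality give
$d^2a(C)\le(\delta^\circ)^2\delta+\delta^2\delta^\circ=d\,\delta\delta^\circ$.
\end{proof}

\section{Master bounds for the exponential moments}\label{sec:master}

This section presents the two estimates that drive our concentration results. Their proofs appear in
Section~\ref{sec:proof}.

\subsection{A two-sided bound}

For $\eta\in\R$ and $t\in[0,1]$, define
\begin{equation}\label{eq:Psi}
h_\eta(t):=\frac{\e^{2\eta}-1}{1+(\e^{2\eta}-1)\,t}
\qquad\text{and}\qquad
\Psi_C(\eta):=\frac12\int_0^1h_\eta(t)^2\,R_C(t)\dd t .
\end{equation}
The function $\Psi_C$ controls the exponential moments from both sides.

\begin{theorem}[Master bound for exponential moments]\label{thm:master}
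For every cone $C\in\cC_d$ and every $\eta\in\R$,
\[
\Psi_C(-|\eta|)\le\Lambda_C(\eta)\le\Psi_C(|\eta|).
\]
\end{theorem}

Neither the ambient dimension nor the statistical dimension appears in this statement. The two
bounds agree to second order at the origin, so they determine the variance.

\begin{corollary}[Variance and noise profile]\label{cor:variance}
For each $C\in\cC_d$,
\[
\sigma^2(C)=4\int_0^1R_C(t)\dd t .
\]
\end{corollary}

\begin{proof}
As $\eta\to0$, the ratio $h_\eta/(2\eta)$ tends uniformly to one, while
$\Lambda_C(\eta)/\eta^2\to\sigma^2(C)/2$.
\end{proof}

When we integrate~\eqref{eq:shape}, we recover the inequalities of~\cite{Kab26} and~\cite{GNP17}:
\begin{equation}\label{eq:var-a}
\tfrac43\,a(C)\le\sigma^2(C)\le2\,a(C).
\end{equation}

\subsection{A binomial bound}

The variable $V_C$ cannot exceed its mean by more than $\delta(C^\circ)$. The second master bound
takes this constraint into account.

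\begin{theorem}[Binomial bound for exponential moments]\label{thm:binomial}
Let $C\in\cC_d$ with $C\ne\R^d$. Choose $p\in[0,1)$ such that $a(C)\le p\,\delta(C^\circ)$, and set
$m:=\delta(C^\circ)/(1-p)$. Then
\begin{equation}\label{eq:binomial}
\Lambda_C(\eta)\le\frac m2\Big[\log\big(1-p+p\,\e^{2\eta}\big)-2p\eta\Big]
\quad\text{for $\eta\ge0$.}
\end{equation}
\end{theorem}

To treat $\eta\le0$, apply the theorem to $C^\circ$. When $m/2$ is an integer, the right-hand side
of~\eqref{eq:binomial} is the centered cumulant generating function of twice a
$\textsc{binomial}(m/2,p)$ variable. It has the form of Hoeffding's bound for independent
sums~\cite[Thm.~3]{Hoe63}. Proposition~\ref{prop:profile}\eqref{it:range} shows that the choices
$p=a(C)/\delta(C^\circ)$ and $p=\delta(C)/d$ are both permitted. We will see in
Section~\ref{sec:circ-example} that the first choice leads to an asymptotically optimal bound.

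Theorem~\ref{thm:binomial} contains~\eqref{eq:MT}. Take $p=a(C)/\delta(C^\circ)$ and $\eta\ge0$.
The second derivative of the right-hand side of~\eqref{eq:binomial} is at most
$2mp(1-p)\e^{2\eta}=2a(C)\e^{2\eta}$. Two integrations give~\eqref{eq:intro-a}, which implies the
first half of~\eqref{eq:MT} because $a(C)\le\delta(C)$. The right-hand side
of~\eqref{eq:binomial} also equals
\[
\eta\,\delta(C^\circ)+\frac m2\log\big(1-(1-p)(1-\e^{-2\eta})\big),
\]
and the inequality $\log(1-x)\le-x$ yields the second half.

\section{Concentration of intrinsic volumes}\label{sec:conc}

We now convert the master bounds into statements about probabilities. In this section, we assume
that $\sigma^2(C)>0$; otherwise $V_C$ is constant. Let $\psi(u):=(1+u)\log(1+u)-u$, and let
$D(q\,\Vert\,p)$ be the relative entropy of a $\textsc{bernoulli}(q)$ variable with respect to a
$\textsc{bernoulli}(p)$ variable.

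\subsection{Tail bounds based on the asymmetry}

The binomial bound produces a Chernoff-type inequality.

\begin{corollary}[Concentration in terms of the asymmetry]\label{cor:tail-a}
Let $C\in\cC_d$, and set $p:=a(C)/\delta(C^\circ)$ and $m:=\delta(C^\circ)/(1-p)$.
For $0\le\lambda\le\delta(C^\circ)$,
\[
\Prob\big\{V_C-\delta(C)\ge\lambda\big\}
\le\exp\left(-\frac m2\,D\Big(p+\frac\lambda m\,\Big\Vert\,p\Big)\right)
\le\exp\left(-\frac{a(C)}2\,\psi\Big(\frac{\lambda}{a(C)}\Big)\right).
\]
The same bounds hold for $\Prob\{V_C-\delta(C)\le-\lambda\}$ after we replace $\delta(C^\circ)$ with
$\delta(C)$ in the definitions of $p$ and $m$ and in the range of $\lambda$.
\end{corollary}

\begin{proof}
Markov's inequality bounds the probability by $\exp(\Lambda_C(\eta)-\eta\lambda)$ for each
$\eta\ge0$. Insert~\eqref{eq:binomial}, or the weaker estimate~\eqref{eq:intro-a}, and minimize over
$\eta$. The lower tail is the upper tail of the polar cone, which has the same asymmetry.
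\end{proof}

The other choice, $p=\delta(C)/d$, gives $m=d$. Hoeffding's lemma then implies
$\Lambda_C(\eta)\le d\eta^2/4$ for all $\eta$. Thus $V_C$ is subgaussian with variance proxy $d/2$,
whereas the proxy in~\cite{FMP25} is never smaller than $d$.

\subsection{Tail bounds based on the true variance}

The shape constraint on the noise profile allows us to express Theorem~\ref{thm:master} in terms of
the variance alone.

\begin{theorem}[Bennett inequality with the true variance]\label{thm:true-var}
Let $C\in\cC_d$, and write $\sigma^2=\sigma^2(C)$. For each $\eta\in\R$,
\begin{equation}\label{eq:true-var}
\frac{\sigma^2\eta^2}{2}\,\e^{-|\eta|}\le\Lambda_C(\eta)\le
\frac{\sigma^2}{9}\big(\e^{3|\eta|}-1-3|\eta|\big).
\end{equation}
Consequently, for each $\lambda\ge0$ and each choice of sign,
\[
\Prob\big\{\pm(V_C-\delta(C))\ge\lambda\big\}
\le\exp\left(-\frac{\sigma^2}{9}\,\psi\Big(\frac{3\lambda}{\sigma^2}\Big)\right)
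\le\exp\left(\frac{-\lambda^2/2}{\sigma^2+\lambda}\right).
\]
\end{theorem}

In other words, $V_C$ concentrates at least as well as Bennett's inequality predicts for a sum of
independent centered variables that are bounded by three and have total variance $\sigma^2(C)$.

\begin{proof}
Fix $\eta>0$. Equip $[0,1]$ with the probability density $3(1-t)^2$. The function
$R_C(t)/(1-t)^2$ is nondecreasing by Proposition~\ref{prop:profile}, and its mean is $3\sigma^2/4$ by
Corollary~\ref{cor:variance}. Meanwhile, $h_\eta^2$ is decreasing and $h_{-\eta}^2$ is increasing.
Chebyshev's association inequality therefore gives
\[
\Psi_C(\eta)\le\frac{3\sigma^2}{8}\int_0^1h_\eta(t)^2(1-t)^2\dd t
\qquad\text{and}\qquad
\Psi_C(-\eta)\ge\frac{3\sigma^2}{8}\int_0^1h_{-\eta}(t)^2(1-t)^2\dd t .
\]
The two integrals equal $\e^{\pm\eta}(\sinh2\eta-2\eta)/\sinh\eta$. By Theorem~\ref{thm:master},
both $\Lambda_C(\eta)$ and $\Lambda_C(-\eta)$ lie between the two numbers
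\[
\frac{3\sigma^2}{8}\cdot\e^{\pm\eta}\cdot\frac{\sinh2\eta-2\eta}{\sinh\eta}.
\]

The lower bound in~\eqref{eq:true-var} follows from $3(\sinh2\eta-2\eta)\ge4\eta^2\sinh\eta$.
To check this, compare the coefficients of $\eta^{2k+1}$, and use $3\cdot4^{k-1}\ge k(2k+1)$ for
$k\ge1$. After clearing denominators, the upper bound reduces to
\[
8\e^{5\eta}-27\e^{4\eta}-8\e^{3\eta}+(84\eta-8)\e^{2\eta}+24\eta+35\ge0 .
\]
This function and its first derivative vanish at the origin. For $k\ge2$, its $k$th derivative at
the origin is
\[
8\cdot5^k-27\cdot4^k-8\cdot3^k+(42k-8)\,2^k .
\]
That number is zero for $k=2,3,4$, and it is $1872$ for $k=5$. It is positive for $k\ge6$ because
$27(4/5)^6+8(3/5)^6<8$. This proves~\eqref{eq:true-var}. The tail bounds follow from Markov's
inequality and the estimate $\psi(u)\ge u^2/(2+2u/3)$; see~\cite[Sec.~2.7]{BLM13}.
\end{proof}

\subsection{The Gaussian exponent is correct for every cone}

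The lower bound in~\eqref{eq:true-var} shows that the exponent $\lambda^2/(2\sigma^2)$ cannot be
improved for any sequence of cones with large variance. To make this precise, we need the theorem
of Fu and Wang.

\begin{fact}[{Log-concavity~\cite[Thm.~1.1]{FW26}}]\label{fact:FW}
For each $C\in\cC_d$, the sequence
\[
\Gamma\Big(\frac{k+1}2\Big)\,\Gamma\Big(\frac{d-k+1}2\Big)\,v_k(C)
\quad\text{for $k=0,\dots,d$}
\]
is log-concave and has no internal zeros. In particular, the same is true of $v_k(C)$.
\end{fact}

We have rewritten their statement with the duplication formula. Up to a constant factor, the sequence
lists the mixed volumes of the intersections of $C$ and $C^\circ$ with the unit ball~\cite{TK97}.
Enlarging both bodies slightly exhibits it as a limit of positive log-concave sequences, which rules
out internal zeros.

\begin{corollary}[Local Gaussian approximation in the tails]\label{cor:cramer}
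Consider cones $C_n$ with statistical dimensions $\delta_n$ and variances $\sigma_n^2\to\infty$.
If the integers $k_n$ satisfy $|k_n-\delta_n|=o(\sigma_n^{4/3})$, then
\[
v_{k_n}(C_n)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma_n}\exp\left(-\frac{(k_n-\delta_n)^2}{2\sigma_n^2}\right).
\]
\end{corollary}

The case $|k_n-\delta_n|=O(\sigma_n)$ is Kabluchko's local limit theorem~\cite{Kab26}, and we
follow him in passing from a central limit to a local limit through log-concavity. The exponent $4/3$
is optimal; see Section~\ref{sec:circ-example}.

\begin{proof}
We suppress the index $n$. Set $\eta:=(k-\delta)/\sigma^2$, so that $\sigma^2|\eta|^3\to0$.
By~\eqref{eq:true-var}, we have $\Lambda_C(s)=\sigma^2s^2/2+O(\sigma^2|s|^3)$ for $|s|\le1$, with an
absolute constant. Let $W$ have the tilted distribution
$\Prob\{W=j\}=v_j(C)\exp(\eta(j-\delta)-\Lambda_C(\eta))$. For each fixed $s\in\R$,
\[
\log\E\e^{s(W-k)/\sigma}=\Lambda_C(\eta+s/\sigma)-\Lambda_C(\eta)-s\sigma\eta\to s^2/2 .
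\]
Hence $(W-k)/\sigma$ converges in distribution to a standard Gaussian variable. The mass function of
$W$ is log-concave without internal zeros by Fact~\ref{fact:FW}. For such variables, a central limit
theorem with $\sigma\to\infty$ implies the local limit theorem~\cite{Ben73}, so
$\sigma\,\Prob\{W=k\}\to(2\pi)^{-1/2}$. To finish, note that
$v_k(C)=\Prob\{W=k\}\exp(\Lambda_C(\eta)-\sigma^2\eta^2)$ and
$\Lambda_C(\eta)=\sigma^2\eta^2/2+o(1)$.
\end{proof}

\section{Extremality of circular cones}\label{sec:extremal}

Suppose that we know only the ambient dimension and the statistical dimension of a cone. In this
section, we find the exact worst case. For $d\ge2$ and $0\le\alpha\le\pi/2$, the circular cone is
\[
\Circ_d(\alpha):=\big\{\x\in\R^d:x_1\ge\norm{\x}\cos\alpha\big\}.
\]
Its polar is $-\Circ_d(\pi/2-\alpha)$. According to~\cite[Ex.~4.4.8]{Ame11}, for $1\le k\le d-1$,
\begin{equation}\label{eq:circ}
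v_k(\Circ_d(\alpha))=\frac{\Gamma(d/2)}{2\,\Gamma\big(\frac{k+1}2\big)\Gamma\big(\frac{d-k+1}2\big)}
\,\sin^{k-1}(\alpha)\cos^{d-k-1}(\alpha).
\end{equation}

\begin{theorem}[Circular cones are the least concentrated]\label{thm:convex-order}
Let $d\ge2$, and let $C\in\cC_d$ be different from $\{\bm 0\}$ and $\R^d$. There is a unique circular
cone $K=\Circ_d(\alpha)$ with $\delta(K)=\delta(C)$, and
\[
\E\varphi(V_C)\le\E\varphi(V_K)\quad\text{for every convex function $\varphi:\R\to\R$.}
\]
When $\varphi$ is strictly convex, equality holds if and only if $C$ is a rotation of $K$.
\end{theorem}

In particular, $\Lambda_K(\eta)$ and $\sigma^2(K)$ are the best possible bounds for $\Lambda_C(\eta)$
and $\sigma^2(C)$ that depend on the cone only through $d$ and $\delta(C)$. When $\delta(C)=d/2$, the
extremal cone is the second-order cone $\Circ_d(\pi/4)$, whose variance is approximately
$d/2-1$~\cite[Sec.~6.3]{MT14}. This is half of the bound in~\cite[Thm.~4.5]{MT14}, so the theorem gives
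a sharp form of the improvement that Amelunxen anticipated. Comparisons between convex bodies and
balls in the sphere also appear in~\cite{LWZ26}; we do not use those results.

The proof requires one classical ingredient. When a cone $C\ne\R^d$ has nonempty interior, $v_d(C)$
and $v_{d-1}(C)$ are fixed multiples of the volume and the boundary area of its intersection with the
unit sphere~\cite[Sec.~6.5]{SW08}. The isoperimetric inequality on the sphere~\cite[\S10]{BZ88}
therefore takes the following form.

\begin{fact}[Spherical isoperimetry]\label{fact:iso}
Let $C\in\cC_d$, and suppose that $v_d(C)=v_d(\Circ_d(\beta))$ for some $\beta\in(0,\pi/2]$. Then
$v_{d-1}(C)\ge v_{d-1}(\Circ_d(\beta))$, with equality only if $C$ is a rotation of $\Circ_d(\beta)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:convex-order}]
The statistical dimension is strictly increasing under inclusion. Indeed,
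$\norm{\Proj_C(\x)}=\dist(\x,C^\circ)$ is continuous in $\x$ and increasing in $C$, and it equals
$\norm{\x}$ only when $\x\in C$. Our cone contains a ray and lies in a halfspace. These are rotations
of $\Circ_d(0)$ and $\Circ_d(\pi/2)$, so the angle $\alpha$ exists by continuity and is unique. If
$\alpha=0$ or $\alpha=\pi/2$, strict monotonicity forces $C$ to be a ray or a halfspace. We may
therefore assume that $0<\alpha<\pi/2$.

We claim that the set
\[
I:=\big\{k\in\{0,\dots,d\}:v_k(C)\ge v_k(K)\big\}
\]
consists of consecutive integers. By~\eqref{eq:circ}, the ratio $v_k(C)/v_k(K)$ for $1\le k\le d-1$ is
the product of a geometric sequence and the sequence in Fact~\ref{fact:FW}. This ratio is log-concave
without internal zeros, so $I\cap\{1,\dots,d-1\}$ consists of consecutive integers.
Next, suppose that $d\in I$. Then $v_d(K)\le v_d(C)\le1/2$, so $v_d(C)=v_d(\Circ_d(\beta))$ for some
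$\beta\in[\alpha,\pi/2]$. Fact~\ref{fact:iso} and~\eqref{eq:circ} give
\[
v_{d-1}(C)\ge\tfrac12\sin^{d-2}(\beta)\ge\tfrac12\sin^{d-2}(\alpha)=v_{d-1}(K).
\]
Thus $d\in I$ implies $d-1\in I$. The same argument for the polar cones shows that $0\in I$ implies
$1\in I$. The claim follows.

We conclude with the sign-change argument of Karlin and Novikoff~\cite{KN63}. Both sequences sum to
one, so $I=\{i,\dots,j\}$ is not empty. Let $\ell$ be the affine function that agrees with $\varphi$ at
$i$ and $j$, or a supporting line at $i$ when $i=j$. Then $\varphi\le\ell$ on $I$, while
$\varphi\ge\ell$ at all other integers. Since $V_C$ and $V_K$ have the same mean,
\[
\E\varphi(V_C)-\E\varphi(V_K)=\sum_{k=0}^d\big(\varphi(k)-\ell(k)\big)\big(v_k(C)-v_k(K)\big)\le0,
\]
because every term is nonpositive. If $\varphi$ is strictly convex, equality forces $v_k(C)=v_k(K)$
for $k\notin\{i,j\}$. The two distributions have the same total mass and the same mean, so they agree
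everywhere. The equality case of Fact~\ref{fact:iso} then shows that $C$ is a rotation of $K$. The
converse follows from rotation invariance.
\end{proof}

\section{Examples}\label{sec:examples}

We examine two families of cones. The first saturates the binomial bound. The second shows that the
asymmetry, rather than the variance, governs the worst case far in the tails.

\subsection{Products of subspaces and circular cones}\label{sec:circ-example}

Fix $\alpha\in(0,\pi/2)$, and write $p=\sin^2(\alpha)$. Let $K=\Circ_n(\alpha)$, where $n=2N+2$ is
large. The calculations in~\cite[Sec.~6.3]{MT14} give $\delta(K)=np+O(1)$ and
$\sigma^2(K)=2np(1-p)+O(1)$. Combining~\eqref{eq:var-a} with
Proposition~\ref{prop:profile}\eqref{it:range}, we find that $a(K)=np(1-p)+O(1)$. Thus the parameters
in Theorem~\ref{thm:binomial} are $a(K)/\delta(K^\circ)=p+O(1/n)$ and $m=n+O(1)$.

By~\eqref{eq:circ}, the number $2v_{2k+1}(K)$ is the probability that a $\textsc{binomial}(N,p)$
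variable equals $k$. Keeping only the odd indices, we obtain
$\E\e^{\eta V_K}\ge\frac12\e^\eta(1-p+p\,\e^{2\eta})^N$. Hence, for fixed $\eta\ge0$,
\[
\Lambda_K(\eta)\ge\frac n2\Big[\log\big(1-p+p\,\e^{2\eta}\big)-2p\eta\Big]-O(1).
\]
The bound~\eqref{eq:binomial} is attained up to an additive term that stays bounded as $n\to\infty$.

The cone $C=\R^{d-n}\times K$ has the same values of $\Lambda_C$, $a(C)$, and $\delta(C^\circ)$ as $K$
does. Given $x\in(0,1)$ and $0<y\le x(1-x)$, choose $p=y/(1-x)$ and let $n/d\to(1-x)/(1-p)\le1$. Then
$\delta(C)/d\to x$ and $a(C)/d\to y$. We conclude that Theorem~\ref{thm:binomial} is asymptotically
sharp for every $\eta\ge0$ and for all positive proportions that
Proposition~\ref{prop:profile}\eqref{it:range} allows. Letting $p\to0$, we also see that the constant
in~\eqref{eq:intro-a} is optimal for each $\eta$.

Finally, when $p\ne1/2$, Stirling's formula shows that the logarithm of the binomial mass function
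contains a nonzero cubic term of order $(k-\delta)^3/\sigma^4$. The range in
Corollary~\ref{cor:cramer} therefore cannot be enlarged.

\subsection{Hidden circular cones}

Let $c_\star$ be the least constant for which
\begin{equation}\label{eq:cstar}
\Lambda_C(\eta)\le c_\star\,\sigma^2(C)\,\big(\e^{2\eta}-1-2\eta\big)
\quad\text{for all cones $C$ and all $\eta\ge0$.}
\end{equation}
The expansion at $\eta=0$ requires $c_\star\ge1/4$, and circular cones are asymptotically consistent
with equality. Nevertheless, the value $1/4$ is wrong.

\begin{theorem}[The variance cannot replace the asymmetry]\label{thm:hidden}
The best constant in~\eqref{eq:cstar} is
\[
c_\star=\sup\left\{\frac{a(C)}{2\sigma^2(C)}:\text{$C$ a cone with $\sigma^2(C)>0$}\right\}.
\]
In particular, $1/\pi\le c_\star\le3/8$. The number $3$ in~\eqref{eq:true-var} cannot be replaced by
$2$, even if the factor $1/9$ is changed to $1/4$.
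\end{theorem}

The idea is to enlarge a cone by a thin circular cone that a typical Gaussian vector does not detect.
The enlargement has almost no effect on the mean or the variance, but it dominates the large
exponential moments.

\begin{proof}
The bound~\eqref{eq:intro-a} shows that $c_\star$ is at most the supremum, which is at most $3/8$
by~\eqref{eq:var-a}. The ray $\R_+$ has asymmetry $1/(2\pi)$ and variance $1/4$, so the supremum is
at least $1/\pi$. It remains to prove that $c_\star\ge a_0/(2\sigma_0^2)$ for each cone $C_0\in\cC_r$
with statistical dimension $\delta_0$, variance $\sigma_0^2>0$, and asymmetry $a_0$.

Fix $\theta\in(0,1)$. Let $P\subset\R^{rn}$ be the product of $n$ copies of $C_0$, and write
$\E\Proj_P(\g)=\sqrt{na_0}\,\bm u$ for a unit vector $\bm u$. Set $\rho:=\theta\sqrt{na_0}$, and define
\[
K:=\big\{(t\bm u,\y)\in\R^{rn}\times\R^{n^2}:\norm{\y}\le t\rho/n\big\}.
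\]
Let $C$ be the closure of $(P\times\{\bm 0\})+K$. Its polar is
\[
C^\circ=\big\{(\bm w,\bm z):\bm w\in P^\circ\text{ and }\ip{\bm w}{\bm u}+\rho\norm{\bm z}/n\le0\big\}.
\]

First, we compute the mean and the variance. Let $(\g,\g')$ be a standard Gaussian vector in the
product space, and put
\[
T:=\ip{\Proj_{P^\circ}(\g)}{\bm u}+\rho\norm{\g'}/n .
\]
When $T\le0$, the vector $(\Proj_{P^\circ}(\g),\g')$ belongs to $C^\circ$. In this case, the
uniqueness of the decomposition~\eqref{eq:moreau} gives $\Proj_C(\g,\g')=(\Proj_P(\g),\bm 0)$.
Now $\E T\le-(1-\theta)\sqrt{na_0}$, and $T$ is a $\sqrt2$-Lipschitz function of $(\g,\g')$ once
$n\ge a_0$. Gaussian concentration~\cite[Thm.~5.6]{BLM13} yields
\[
\Prob\{T>0\}\le\exp\big(-(1-\theta)^2na_0/4\big).
\]
Both $\norm{\Proj_C(\g,\g')}^2$ and $\norm{\Proj_P(\g)}^2$ are bounded by $\norm{\g}^2+\norm{\g'}^2$,
whose moments grow polynomially in $n$. By the Cauchy--Schwarz inequality, their first two moments
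differ by exponentially small amounts. Fact~\ref{fact:MT} gives
\[
\delta(C)=n\delta_0+o(1)\qquad\text{and}\qquad\sigma^2(C)=n\sigma_0^2+o(1).
\]

Next, we bound the exponential moments from below. Fix $\eta>0$, and write $s=\e^{2\eta}-1$ and
$\kappa=s/(1+s)$. Let $\x:=(\g+s\rho\bm u,\g')$. The variational formula~\eqref{eq:control} below,
with the constant drift $(s\rho\bm u,\bm 0)$, gives
\[
2\log\E\e^{\eta V_C}\ge\kappa\E\norm{\Proj_C(\x)}^2-s^2\rho^2 .
\]
The vector $\y:=(\bm u,\rho\g'/(n\norm{\g'}))$ lies in $K\subset C$, and its norm is
$\sqrt{1+\rho^2/n^2}=1+o(1)$. By~\eqref{eq:duality},
\[
\E\norm{\Proj_C(\x)}\ge\frac{\E\ip{\x}{\y}}{\sqrt{1+\rho^2/n^2}}=(1+s)\rho\,(1-o(1)).
\]
Apply Jensen's inequality, and use $\kappa(1+s)^2-s^2=s$, to see that
$2\log\E\e^{\eta V_C}\ge s\rho^2-o(n)$. Substitute these estimates into~\eqref{eq:cstar}, divide by
$n$, and let $n\to\infty$:
\[
\tfrac12\theta^2a_0\big(\e^{2\eta}-1\big)-\delta_0\eta\le c_\star\,\sigma_0^2\big(\e^{2\eta}-1-2\eta\big).
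\]
The conclusion follows when we let $\eta\to\infty$ and then $\theta\to1$.
\end{proof}

\subsection{Summary of calculations}

Table~\ref{tab:summary} compares the variance proxies in~\eqref{eq:MT}, \eqref{eq:intro-a},
and~\eqref{eq:intro-var}. The orthant has $\sigma^2(C)=\frac\pi2a(C)$, and we know of no cone with a
smaller ratio. By Theorem~\ref{thm:hidden}, the statement $c_\star=1/\pi$ is equivalent to replacing
$4/3$ with $\pi/2$ in~\eqref{eq:var-a}. We have not been able to prove or disprove it.

\begin{table}[ht]
\caption{\textbf{Variance proxies.} The symbol $\approx$ means equality up to a term that is bounded
as $d\to\infty$ with $\alpha$ fixed.}\label{tab:summary}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\toprule
Cone & $2(\delta(C)\wedge\delta(C^\circ))$ & $2a(C)$ & $\sigma^2(C)$\\
\midrule
Subspace of dimension $k$ & $2(k\wedge(d-k))$ & $0$ & $0$\\
Orthant $\R_+^d$ & $d$ & $d/\pi$ & $d/4$\\
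$\R^n\times\R_+^r\times\{\bm 0_n\}$ & $2n+r$ & $r/\pi$ & $r/4$\\
Second-order cone & $d$ & $\approx d/2$ & $\approx d/2$\\
$\Circ_d(\alpha)$ & $\approx2d(\sin^2\alpha\wedge\cos^2\alpha)$ &
$\approx\frac12d\sin^2(2\alpha)$ & $\approx\frac12d\sin^2(2\alpha)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Background on stochastic control}\label{sec:control}

Let $(\B_t)_{0\le t\le1}$ be a standard Brownian motion in $\R^d$, with its augmented filtration
$(\cF_t)$. A \emph{drift} is a progressively measurable process $(\bm v_t)$ in $\R^d$ with
$\E\int_0^1\norm{\bm v_t}^2\dd t<\infty$. We always take the continuous version of a martingale.

\subsection{The variational formula}

Gaussian exponential moments are the values of a control problem.

\begin{fact}[Bou\'e and Dupuis~\cite{BD98}]\label{fact:BD}
For each Borel function $f:\R^d\to[0,\infty)$,
\[
\log\E\e^{f(\B_1)}=\sup_{\bm v}\E\left[f\Big(\B_1+\int_0^1\bm v_t\dd t\Big)
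-\frac12\int_0^1\norm{\bm v_t}^2\dd t\right],
\]
where the supremum is taken over all drifts.
\end{fact}

The original statement concerns bounded functions, and truncation with monotone convergence gives
this version; see also~\cite[Thm.~9]{Leh13}. The use of this formula to prove geometric inequalities
goes back to Borell~\cite{Bor00}, and Chen~\cite{Che23} has applied it to the exponential moments of
convex functions of a Gaussian vector. In combination with Fact~\ref{fact:MT}, it shows that
\begin{equation}\label{eq:control}
2\log\E\e^{\eta V_C}=\sup_{\bm v}\E\left[\kappa\,\Big\Vert\Proj_C\Big(\B_1+\int_0^1\bm v_t\dd t\Big)\Big\Vert^2
-\int_0^1\norm{\bm v_t}^2\dd t\right]
\end{equation}
for $\eta>0$ and $\kappa=1-\e^{-2\eta}$.

\subsection{Projections of Wiener integrals}

The noise profile enters through the following computation.

\begin{lemma}[Projection of a Wiener integral]\label{lem:wiener}
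Let $C\in\cC_d$, and let $c:[0,1]\to(0,\infty)$ be continuous. Define $q(t):=\int_0^tc(r)^2\dd r$ and
$\bm Y:=\Proj_C\big(\int_0^1c(r)\dd\B_r\big)$. For $t\in[0,1]$,
\[
\E\ip{\B_t}{\bm Y}=\delta(C)\int_0^tc(r)\dd r
\qquad\text{and}\qquad
\E\big\Vert\E[\bm Y\mid\cF_t]\big\Vert^2=\delta(C)\,q(t)+q(1)\,R_C\Big(\frac{q(t)}{q(1)}\Big).
\]
\end{lemma}

\begin{proof}
The vector $\bm G:=\int_0^1c\dd\B$ is Gaussian with covariance $q(1)\mathbf I$. Gaussian regression
gives $\E[\B_t\mid\bm G]=q(1)^{-1}\big(\int_0^tc\big)\bm G$, while
$\E\ip{\bm G}{\Proj_C(\bm G)}=q(1)\delta(C)$. This proves the first identity.
For the second, let $\bm G':=\int_0^tc\dd\B+\int_t^1c\dd\B'$, where $\B'$ is an independent Brownian
motion. Given $\cF_t$, the vectors $\bm G$ and $\bm G'$ are independent and identically distributed,
so the left-hand side equals $\E\ip{\Proj_C(\bm G)}{\Proj_C(\bm G')}$. The correlation between
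$\bm G$ and $\bm G'$ is $q(t)/q(1)$. Invoke homogeneity and
Proposition~\ref{prop:profile}\eqref{it:overlap}.
\end{proof}

\section{Proof of the master bounds}\label{sec:proof}

The plan is to remove the projector from~\eqref{eq:control} by means of the two relations
in~\eqref{eq:duality}. A random point of $C^\circ$ certifies an upper bound, and a random point of $C$
certifies a lower bound. In both cases, the remaining control problem is quadratic. For the right
choice of certificate, the terms that involve the statistical dimension add up to exactly
$2\eta\,\delta(C)$.

Since $\Lambda_{C^\circ}(\eta)=\Lambda_C(-\eta)$ and $R_{C^\circ}=R_C$, it suffices to treat $\eta>0$.
Throughout this section,
\[
\delta=\delta(C),\qquad\delta^\circ=\delta(C^\circ),\qquad s=\e^{2\eta}-1,\qquad
\kappa=1-\e^{-2\eta},\qquad h(t)=h_\eta(t)=\frac{s}{1+st}.
\]
We will use the identities
\begin{equation}\label{eq:h}
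h'=-h^2,\qquad h(0)=s,\qquad h(1)=\kappa,\qquad\int_0^1h\dd t=2\eta,\qquad\int_0^1h^2\dd t=s\kappa .
\end{equation}

\subsection{Certificates from the polar cone}

Both upper bounds come from a single estimate.

\begin{lemma}[Polar certificate]\label{lem:certificate}
Let $\bm Z$ be a square-integrable, $\cF_1$-measurable random vector with values in $C^\circ$. Define
$\bm N_t:=\E[\B_1-\bm Z\mid\cF_t]$ and $n(t):=\E\norm{\bm N_t}^2$. Then
\begin{equation}\label{eq:certificate}
2\log\E\e^{\eta V_C}\le\kappa\,n(1)+\int_0^1h(t)^2\,n(t)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Fix a drift $\bm v$, and set $\bm X_t:=\bm N_t+\int_0^t\bm v_r\dd r$. Since $\bm Z\in C^\circ$, the
first relation in~\eqref{eq:duality} gives
\[
\Big\Vert\Proj_C\Big(\B_1+\int_0^1\bm v_t\dd t\Big)\Big\Vert
\le\Big\Vert\B_1+\int_0^1\bm v_t\dd t-\bm Z\Big\Vert=\norm{\bm X_1}.
\]
Let $[\bm N]$ be the sum of the quadratic variations of the coordinates of $\bm N$, so that
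$\E[\bm N]_t=n(t)-n(0)$. By It\^o's formula and $h'=-h^2$,
\[
\mathrm d\big(h\norm{\bm X}^2\big)=\big(2h\ip{\bm X}{\bm v}-h^2\norm{\bm X}^2\big)\dd t
+h\dd[\bm N]+2h\ip{\bm X}{\mathrm d\bm N}.
\]
The coefficient of $\mathrm dt$ is at most $\norm{\bm v}^2$. The stochastic integral has mean zero by
the Burkholder--Davis--Gundy inequality, because $\sup_t\norm{\bm X_t}$ and $[\bm N]_1^{1/2}$ are both
square integrable. Take expectations, and integrate by parts:
\[
\kappa\E\norm{\bm X_1}^2-\E\int_0^1\norm{\bm v_t}^2\dd t
\le h(0)\,n(0)+\int_0^1h\dd n=\kappa\,n(1)+\int_0^1h^2n\dd t .
\]
The right-hand side does not depend on the drift, so~\eqref{eq:control} completes the proof.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:master}}

Choose $\bm Z=\Proj_{C^\circ}(\B_1)$. Then $\B_1-\bm Z=\Proj_C(\B_1)$, and Lemma~\ref{lem:wiener}
with $c\equiv1$ gives $n(t)=t\delta+R_C(t)$. Integration by parts shows that
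$\kappa+\int_0^1th^2\dd t=\int_0^1h\dd t=2\eta$. Since $R_C(1)=0$, Lemma~\ref{lem:certificate} yields
\[
2\log\E\e^{\eta V_C}\le2\eta\delta+\int_0^1h^2R_C\dd t .
\]
This is the inequality $\Lambda_C(\eta)\le\Psi_C(\eta)$.\qed

\subsection{The lower bound in Theorem~\ref{thm:master}}

The second relation in~\eqref{eq:duality} implies that
\[
\kappa\norm{\Proj_C(\x)}^2\ge2\ip{\x}{\y}-\kappa^{-1}\norm{\y}^2
\quad\text{for $\x\in\R^d$ and $\y\in C$.}
\]
We apply this inequality inside~\eqref{eq:control} with the point and the drift
\[
\bm Y:=\Proj_C\Big(\int_0^1h(t)\dd\B_t\Big)\qquad\text{and}\qquad\bm v_t:=\E[\bm Y\mid\cF_t].
\]
Since $\E\ip{\bm v_t}{\bm Y}=\E\norm{\bm v_t}^2$, we obtain
\begin{equation}\label{eq:lower}
2\log\E\e^{\eta V_C}\ge2\E\ip{\B_1}{\bm Y}+\int_0^1\E\norm{\bm v_t}^2\dd t-\kappa^{-1}\E\norm{\bm Y}^2 .
\end{equation}
Evaluate the three terms using Lemma~\ref{lem:wiener} with $c=h$. By~\eqref{eq:h}, we have
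$q(t)=s-h(t)$ and $q(1)=s\kappa$, and the ratio of these quantities is
$\tau(t):=t/(1-\kappa+\kappa t)$. The right-hand side of~\eqref{eq:lower} becomes
\[
4\eta\delta+\left[(s-2\eta)\delta+s\kappa\int_0^1R_C(\tau(t))\dd t\right]-s\delta
=2\eta\delta+s\kappa\int_0^1R_C(\tau(t))\dd t .
\]
The map $\tau$ is an increasing bijection of $[0,1]$ with inverse $t=(1-\kappa)\tau/(1-\kappa\tau)$.
Since $s(1-\kappa)=\kappa$,
\[
s\kappa\dd t=\frac{\kappa^2}{(1-\kappa\tau)^2}\dd\tau=h_{-\eta}(\tau)^2\dd\tau .
\]
We conclude that $\Lambda_C(\eta)\ge\Psi_C(-\eta)$.\qed

\subsection{Proof of Theorem~\ref{thm:binomial}}

This time, the certificate gives more weight to the early increments of the Brownian motion. Define
\[
c(t):=\frac1{1+pst},\qquad q(t):=\int_0^tc(r)^2\dd r,\qquad
\bm Z:=\Proj_{C^\circ}\Big(\int_0^1c(t)\dd\B_t\Big).
\]
By~\eqref{eq:shape} and the hypothesis on $p$, we have $R_{C^\circ}(t)\le p\delta^\circ(1-t)$.
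Expand the square in $n(t)=\E\norm{\B_t-\E[\bm Z\mid\cF_t]}^2$, and apply Lemma~\ref{lem:wiener} to the
polar cone, to reach
\[
n(t)\le\bar n(t):=d\cdot t-2\delta^\circ\int_0^tc(r)\dd r+\delta^\circ q(t)+p\delta^\circ\big(q(1)-q(t)\big).
\]
The right-hand side of~\eqref{eq:certificate} is increasing in $n$. Replace $n$ with $\bar n$, and
integrate by parts:
\[
2\log\E\e^{\eta V_C}\le s\,\bar n(0)+\int_0^1h\,\bar n'\dd t
=\int_0^1\Big[d\cdot h-2\delta^\circ hc+\delta^\circ\big(ps+(1-p)h\big)c^2\Big]\dd t .
\]
We selected $c$ so that $ps+(1-p)h=h/c$. The integrand therefore reduces to
$d\cdot h-\delta^\circ hc$. Partial fractions give
\[
\int_0^1hc\dd t=\frac1{1-p}\int_0^1\left[\frac s{1+st}-\frac{ps}{1+pst}\right]\dd t
=\frac{2\eta-\log(1+ps)}{1-p}.
\]
Recall that $m=\delta^\circ/(1-p)$ and $d-\delta=\delta^\circ$. We arrive at
\[
2\Lambda_C(\eta)\le2\eta\delta^\circ-m\big(2\eta-\log(1+ps)\big)=m\big[\log(1+ps)-2p\eta\big].
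\]
Since $1+ps=1-p+p\,\e^{2\eta}$, this is~\eqref{eq:binomial}.\qed

\end{document}
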